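\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\steep}{steep}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\pw}{pw}
\newcommand{\lbc}{\textsc{Length-Bounded Cut}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Length-Bounded Cuts via Labelings:\\ Short Proofs for Proper Interval Graphs and Structural Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \lbc{} problem asks whether at most $\beta$ edges can be deleted from a graph so that two given vertices $s$ and $t$ end up at distance greater than $\lambda$.
Bentert, Heeger, and Knop~\cite{BHK} proved that it is solvable in $O(n^3m)$ time on proper interval graphs, as Bazgan et al.~\cite{Bazgan} had conjectured for some polynomial bound.

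We give a short proof of this theorem.
It treats cuts as vertex labelings and shows, by one extremal choice and one inequality, that some optimal labeling is monotone.
The resulting algorithm is a single recurrence, which standard matrix searching evaluates in $O(\lambda n^2)\subseteq O(n^3)$ time.
Labelings also give short proofs of the two hardness results of~\cite{BHK}, for pathwidth plus maximum degree and for the feedback vertex number.
\end{abstract}

\section{Introduction}

By the work of Ford and Fulkerson~\cite{FF}, a smallest set of edges that meets every path between two given vertices can be found in polynomial time.
The situation changes if only the short paths have to be met.
This variant goes back to Ad\'amek and Koubek~\cite{AK} and reads as follows.

\begin{center}
\fbox{\begin{minipage}{.92\textwidth}
\lbc\\[2pt]
\emph{Input:} An undirected graph $G=(V,E)$, distinct vertices $s,t$, and positive integers $\beta,\lambda$.\\
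\emph{Task:} Decide whether $\dist_{G-F}(s,t)>\lambda$ for some $F\subseteq E$ with $|F|\le\beta$.
\end{minipage}}
\end{center}

We call a set $F$ with $\dist_{G-F}(s,t)>\lambda$ a \emph{$\lambda$-cut}.
Finding a smallest one is NP-hard even for $\lambda=4$~\cite{Baier}, which has led to the study of graph classes and of structural parameters.

\subsection{Related Work}

Golovach and Thilikos~\cite{GT} showed fixed-parameter tractability for $\beta+\lambda$, and Dvo\v{r}\'ak and Knop~\cite{DK} showed W[1]-hardness for pathwidth.
Bazgan et al.~\cite{Bazgan} proved NP-hardness on split graphs and conjectured that proper interval graphs are tractable.
Bentert, Heeger, and Knop~\cite{BHK} proved the conjecture; we refer to the arXiv version of their paper throughout.
They also showed W[1]-hardness for pathwidth plus maximum degree and for the feedback vertex number.
B\'erczi et al.~\cite{Berczi} later gave a direct reduction for the directed version of the first of these hardness results.

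We know of no other proof for proper interval graphs than that of~\cite{BHK}.
It first discards the vertices beyond $s$ and $t$ by analyzing distance layers.
It then makes the distances from $s$ monotone along the interval order.
For this, it introduces a distance along monotone paths and builds a sequence of subgraphs by two kinds of edge exchanges.
Each exchange needs a rerouting argument, and termination needs a lexicographic preorder on subgraphs.
A dynamic program with two interdependent tables completes the proof.

Two further works are close to ours.
Kolman~\cite{Kolman} describes $\lambda$-cuts by vertex labelings; our Lemma~\ref{lem:labeling} is a slight variant of his observation.
Hoang, Lendl, and Wulf~\cite{HLW} solve the vertex-deletion problem on interval graphs by a dynamic program that, like ours, remembers two consecutive distance thresholds.

\subsection{Our Contribution}

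Our main result is a simpler proof that \lbc{} is polynomial-time solvable on proper interval graphs (Theorem~\ref{thm:pig}).
From~\cite{BHK} we keep the goal of a monotone solution and three ideas: following edges only forwards, comparing two consecutive vertices, and falling back on the cut that isolates a terminal.
The difference is that we modify labels and not edge sets.
Every labeling is feasible, so no path has to be rerouted.
If two consecutive labels are out of order, then either can be copied onto the other, in the manner of Zykov's symmetrization~\cite{Zykov}.
The two resulting changes of the objective sum to at most zero.
This one inequality replaces the case distinction, the sequence of subgraphs, and the termination argument.

The algorithm is one recurrence.
Evaluated directly, it meets the $O(n^3m)$ bound of~\cite{BHK}.
With the matrix-searching algorithm of Aggarwal et al.~\cite{SMAWK}, it takes $O(\lambda n^2)$ time.

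Sections~\ref{sec:pw} and~\ref{sec:fvs} reprove the two hardness theorems of~\cite{BHK}, including their running-time lower bounds.
The algorithm does not depend on them.
The first reduction reuses the parallel paths, detours, cross connections, and connectivity paths of~\cite{BHK}, but needs only one type of gadget.
The second is a different construction.
It uses the standard device of naming vertices by the elements of a Sidon set (cf.~\cite{ET}), and it shows hardness even for the vertex-deletion distance to disjoint paths.

\subsection{Preliminaries}

We write $[a]=\{1,\dots,a\}$, and $n$ and $m$ denote the numbers of vertices and edges of $G$.
The neighborhood of $v$ is $N(v)$.
In a digraph, $N^-(v)$ and $N^+(v)$ are the sets of in-neighbors and out-neighbors of $v$.

A \emph{proper interval graph} is the intersection graph of a family of intervals none of which properly contains another.
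Sorting the intervals by their left endpoints gives an order $<$ on $V$ with the \emph{umbrella property}:
\begin{equation}\tag{U}\label{eq:U}
u<v<w \text{ and } \{u,w\}\in E \quad\Longrightarrow\quad \{u,v\}\in E \text{ and } \{v,w\}\in E.
\end{equation}
An order with this property can be computed from a proper interval graph in linear time~\cite{LO}.

For pathwidth $\pw$, feedback vertex number, W[1]-hardness, and the Exponential-Time Hypothesis (ETH), see~\cite{Cygan}.
Both reductions start from \textsc{Clique}, which asks whether $G$ has $k$ pairwise adjacent vertices.
This problem is W[1]-hard for the parameter $k$, and under ETH it has no $f(k)\,n^{o(k)}$-time algorithm for any computable $f$~\cite{Cygan}.
In the reductions we assume $V(G)=[n]$, $2\le k\le n$, and $m\ge1$.

Edges have length one, except in the reductions, where we allow parallel edges and positive integer lengths.
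There we finally \emph{subdivide}, that is, we replace each edge of length $\ell$ by a path of $\ell$ unit edges.
This does not change the minimum size of a $\lambda$-cut.

The vertices other than $s$ and $t$ are called \emph{inner}.
A \emph{labeling} is a map $\varphi\colon V\to\mathbb Z$ with $\varphi(s)=0$, $\varphi(t)=\lambda+1$, and $\varphi(v)\in[\lambda]$ for every inner vertex $v$.
An edge is \emph{stretched} if the labels of its endpoints differ by more than its length.
Let $\cost(\varphi)$ be the number of stretched edges, and let $\opt$ be the minimum cost of a labeling.

\begin{lemma}[cf.~\cite{Kolman}]\label{lem:labeling}
The minimum size of a $\lambda$-cut equals $\opt$.
\end{lemma}

\begin{proof}
The label rises by $\lambda+1$ along every $s$-$t$-path, so such a path without stretched edges has length at least $\lambda+1$.
Hence the stretched edges of any labeling form a $\lambda$-cut.

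Conversely, let $F$ be a $\lambda$-cut.
Set $\varphi(v)=\min\{\lambda,\dist_{G-F}(s,v)\}$ for $v\ne t$, and $\varphi(t)=\lambda+1$.
By the triangle inequality, no edge outside $F$ that avoids $t$ is stretched.
An edge $\{v,t\}\notin F$ of length $\ell$ is not stretched either, because both $\lambda+\ell$ and $\dist_{G-F}(s,v)+\ell$ are at least $\lambda+1$.
Thus $\cost(\varphi)\le|F|$.
\end{proof}

\section{Polynomial-Time Algorithm on Proper Interval Graphs}\label{sec:pig}

In this section $G$ is a proper interval graph and $<$ is an order satisfying~\eqref{eq:U}.
Reversing the order if necessary, we assume $s<t$.
A labeling is \emph{monotone} if $\varphi(u)\le\varphi(v)$ for all inner vertices $u<v$.
We show that some optimal labeling is monotone and then optimize over monotone labelings.

Split the inner vertices into
\[
L=\{v : v<s,\ v\notin N(s)\},\qquad R=\{v : v>t,\ v\notin N(t)\},
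\]
and the set $C$ of all others.
By~\eqref{eq:U}, the set $L$ is an initial segment of the order, and every neighbor of a vertex of $L$ precedes $s$.
Likewise, $R$ is a final segment, and every neighbor of a vertex of $R$ follows $t$.

Let $D$ be the digraph obtained from $G[C\cup\{s,t\}]$ by directing each edge away from $s$, towards $t$, and otherwise from the smaller to the larger endpoint.
An arc $(x,y)$ of $D$ is \emph{steep} if $\varphi(y)\ge\varphi(x)+2$.
Let $\steep(\varphi)$ be the number of steep arcs.
Every steep arc is a stretched edge, so $\steep(\varphi)\le\cost(\varphi)$.
The setting is symmetric: we may reverse the order and the arcs, exchange $s$ with $t$, and replace $\varphi$ by $\lambda+1-\varphi$.

We first minimize the number of steep arcs.

\begin{lemma}\label{lem:exchange}
Some labeling that minimizes $\steep$ is nondecreasing on $C$.
\end{lemma}

\begin{proof}
Among the labelings that minimize $\steep$, let $\varphi$ have the smallest sum of labels.
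Suppose that $u<v$ are consecutive in $C$ and that $a=\varphi(u)>\varphi(v)=b$.
In $D$ we have
\begin{equation}\label{eq:nested}
N^-(v)\setminus\{u\}\subseteq N^-(u)\qquad\text{and}\qquad N^+(u)\setminus\{v\}\subseteq N^+(v).
\end{equation}
Indeed, let $x\ne u$ be an in-neighbor of $v$.
If $x<u$, then $x$ is adjacent to $u$ by~\eqref{eq:U}.
Otherwise $x=s$ and $u<s$, and $x$ is adjacent to $u$ because $u\notin L$.
In both cases the edge is directed towards $u$.
The second inclusion is symmetric.

Put $X=\{x : b-1\le\varphi(x)\le a-2\}$ and $Y=\{y : b+2\le\varphi(y)\le a+1\}$, and note that $u\notin X$ and $v\notin Y$.
When the label of a vertex drops from $a$ to $b$, its arcs from $X$ cease to be steep, its arcs to $Y$ become steep, and nothing else changes.
Raising a label from $b$ to $a$ has the opposite effect.
So lowering only $u$ to $b$, or raising only $v$ to $a$, changes $\steep(\varphi)$ by
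\[
\Delta_u=|N^+(u)\cap Y|-|N^-(u)\cap X|
\qquad\text{or}\qquad
\Delta_v=|N^-(v)\cap X|-|N^+(v)\cap Y|,
\]
respectively.
By~\eqref{eq:nested}, we have $\Delta_u+\Delta_v\le0$.
Since $\varphi$ is a minimizer, $\Delta_v\ge0$, and thus $\Delta_u\le0$.
Lowering $u$ therefore gives a minimizer with a smaller sum of labels, a contradiction.
\end{proof}

Next we return from $D$ to $G$.

\begin{lemma}\label{lem:monotone}
Some labeling of minimum cost is monotone.
\end{lemma}

\begin{proof}
Take $\varphi$ from Lemma~\ref{lem:exchange}, and relabel all of $L$ with $1$ and all of $R$ with $\lambda$.
This makes $\varphi$ monotone and does not affect $D$.
So $\varphi$ still minimizes $\steep$, and $\steep(\varphi)\le\opt$.
Labels do not decrease along arcs, so every stretched edge with no endpoint in $L\cup R$ is a steep arc.
If there are no other stretched edges, then $\cost(\varphi)=\steep(\varphi)\le\opt$ and we are done.

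Otherwise, by symmetry, some stretched edge has an endpoint in $L$.
Its other endpoint $x$ satisfies $x<s$ and $\varphi(x)\ge3$, so $x\in C$.
Each neighbor $y$ of $s$ lies in $C\cup\{t\}$ and yields a steep arc of its own:
\begin{itemize}
\item If $\varphi(y)\ge2$, then $(s,y)$ is steep.
\item If $\varphi(y)=1$, then $y<x<s$ by monotonicity. So $(y,x)$ is an arc by~\eqref{eq:U}, and it is steep.
\end{itemize}
Hence $\deg(s)\le\steep(\varphi)\le\opt$.
The monotone labeling that gives every inner vertex the label $\lambda$ stretches only edges at $s$, and is therefore optimal.
\end{proof}

It remains to find a cheapest monotone labeling.
Only for the improved running time, we use the following result of Aggarwal et al.~\cite{SMAWK}.
A $p\times q$ matrix $M$ is \emph{Monge} if $M(i,j)+M(i',j')\le M(i,j')+M(i',j)$ whenever $i<i'$ and $j<j'$.
If each entry of such a matrix can be evaluated in constant time, then all its row minima can be found in $O(p+q)$ time.

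\begin{theorem}\label{thm:pig}
On proper interval graphs, \lbc{} is solvable in $O(\min\{\lambda,n\}\cdot n^2)$ time, and in particular in $O(n^3m)$ time.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected and that $\lambda\le n$.
By Lemmata~\ref{lem:labeling} and~\ref{lem:monotone}, it suffices to compute the minimum cost of a monotone labeling.
Let $v_1=s$ and $v_n=t$, and let $v_2<\dots<v_{n-1}$ be the inner vertices.
If $p_d$ denotes the number of vertices with label at most $d$, then monotone labelings correspond bijectively to the integer sequences
\[
p_{-1}=0,\qquad 1=p_0\le p_1\le\dots\le p_\lambda=n-1.
\]

For $0\le a\le c<n$, let $g(a,c)$ count the edges $\{v_i,v_j\}$ with $i\le a$ and $j>c$.
Prefix sums of the adjacency matrix give all these numbers in $O(n^2)$ time.
The stretched edges with smaller label $d$ are the edges $\{v_i,v_j\}$ with $p_{d-1}<i\le p_d$ and $j>p_{d+1}$.
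Hence
\[
\cost(\varphi)=\sum_{d=0}^{\lambda-1}\bigl(g(p_d,p_{d+1})-g(p_{d-1},p_{d+1})\bigr).
\]
For $0\le a\le b<n$, let $T_d[a,b]$ be the minimum sum of the first $d$ terms over all nondecreasing sequences $p_{-1},\dots,p_d$ that start with $0,1$ and end with $a,b$.
If there is no such sequence, then $T_d[a,b]=\infty$.
The only finite entry of $T_0$ is $T_0[0,1]=0$.
Each term involves three consecutive members of the sequence, so
\begin{equation}\label{eq:dp}
T_{d+1}[b,c]=g(b,c)+\min_{a\le b}\bigl(T_d[a,b]-g(a,c)\bigr),
\qquad\text{and}\qquad
\opt=\min_a T_\lambda[a,n-1].
\end{equation}
Direct evaluation takes $O(\lambda n^3)\subseteq O(n^3m)$ time.

For the better bound, fix $d$ and $b$.
The minima in~\eqref{eq:dp} are the row minima of the matrix $M(c,a)=T_d[a,b]-g(a,c)$, with rows $c\ge b$ and with those columns $a\le b$ for which $T_d[a,b]$ is finite.
For $a<a'$ and $c<c'$, the number
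\[
M(c,a)+M(c',a')-M(c,a')-M(c',a)
\]
counts the edges $\{v_i,v_j\}$ with $a<i\le a'$ and $c<j\le c'$, so it is nonnegative.
Thus $M$ is Monge when its rows are listed in reverse.
Each of the $O(\lambda n)$ pairs $(d,b)$ therefore takes $O(n)$ time.
\end{proof}

\section{W[1]-Hardness for Pathwidth and Maximum Degree}\label{sec:pw}

We turn to the hardness results of~\cite{BHK}.
Let $(G,k)$ be an instance of \textsc{Clique}, and set $\eta=n+2m$, $\lambda=10\eta-1$, and $\beta=2k^2$.

\subsection{The Reduction}

The graph $H$ consists of $s$, $t$, the \emph{hubs} $x_1,y_1,\dots,x_k,y_k$, and several \emph{ladders}.
A ladder is specified by a \emph{root} $z\in\{s,t\}$, a set $W$ of at most four hubs, and a list of \emph{options} $\delta_1,\dots,\delta_q\colon W\to\{-n,\dots,n\}$, where $2\le q\le\eta$.
For each $w\in W$ it contains
\begin{itemize}
\item a \emph{rail}: a path $z=r^w_0,r^w_1,\dots,r^w_q=w$ of unit edges through new vertices;
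\item for each $p\in[q]$, a \emph{detour}: an edge of length $5\eta+\delta_p(w)-(q-1)$ parallel to the $p$-th edge of the rail;
\item two \emph{anchors}: edges of length $6\eta$ from $w$ to the terminal other than $z$.
\end{itemize}
For each pair of distinct $w,w'\in W$ and each $0<p<q$, it also contains a \emph{rung}: an edge of length $2\eta$ between $r^w_p$ and $r^{w'}_p$.

For each $i\in[k]$ we add a ladder $A_i$ with root $s$ and hubs $(x_i,y_i)$.
It has the option $(a,-a)$ for every $a\in[n]$.
For all $1\le i<j\le k$ we add a ladder $I_{ij}$ with root $t$ and hubs $(x_i,y_i,x_j,y_j)$.
It has the option $(-a,a,-b,b)$ for every ordered pair $(a,b)$ of adjacent vertices of $G$.
In total there are $2k+4\binom k2=\beta$ rails.

\subsection{Forward Direction}

\begin{lemma}\label{lem:pwforward}
If $G$ has a clique $\{a_1,\dots,a_k\}$, then $H$ has a $\lambda$-cut of size at most $\beta$.
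\end{lemma}

\begin{proof}
Set $\varphi(s)=0$, $\varphi(t)=10\eta$, $\varphi(x_i)=5\eta+a_i$, and $\varphi(y_i)=5\eta-a_i$.
Every ladder has an option $\delta_p$ with $|\varphi(w)-\varphi(z)|=5\eta+\delta_p(w)$ for all its hubs $w$: take that of $a_i$ in $A_i$ and that of $(a_i,a_j)$ in $I_{ij}$.
Along each rail, let the label move from $\varphi(z)$ towards $\varphi(w)$ by one on every edge but the $p$-th.
The remaining difference, across the $p$-th edge, equals the length of its detour.
The labels at the ends of a rung are equal or differ by $|\varphi(w)-\varphi(w')|\le2\eta$.
Those at the ends of an anchor differ by at most $6\eta$.
So only the $p$-th edge of each rail is stretched, and Lemma~\ref{lem:labeling} applies.
\end{proof}

\subsection{Backward Direction}

\begin{lemma}\label{lem:pwbackward}
If $H$ has a $\lambda$-cut $F$ of size at most $\beta$, then $G$ has a clique of size $k$.
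\end{lemma}

\begin{proof}
A rail and either of its anchors form an $s$-$t$-path of length at most $7\eta\le\lambda$.
So $F$ contains an edge of the rail or both anchors.
As there are $\beta$ rails, $F$ consists of exactly one edge of each rail.

Suppose that, in one ladder, the rail of $w$ loses its $p$-th edge and the rail of $w'$ loses a later one.
Follow the rail of $w'$ from the root to $r^{w'}_p$, cross the rung, follow the rail of $w$ to $w$, and take an anchor.
This path joins the terminals, avoids $F$, and has length $q+8\eta\le\lambda$, a contradiction.
So all rails of a ladder lose their $p$-th edge for a common $p$, and we say that the ladder \emph{selects} $\delta_p$.
Using the detour, each of its hubs $w$ is joined to the root by a path of length $5\eta+\delta_p(w)$ in $H-F$.

Let $A_i$ select the option of $a_i$, and let $I_{ij}$ select the option of $(a,b)$.
Then $H-F$ has $s$-$t$-paths of length $10\eta+a_i-a$ through $x_i$ and of length $10\eta-a_i+a$ through $y_i$.
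Both lengths are at least $10\eta$, so $a=a_i$.
Likewise $b=a_j$.
Thus $a_1,\dots,a_k$ are pairwise adjacent.
\end{proof}

\subsection{Running Time and Parameter Size}

\begin{theorem}\label{thm:pw}
\lbc{} is W[1]-hard for the combined parameter pathwidth $\pw$ and maximum degree $\Delta$.
Under ETH, no algorithm solves it on $N$-vertex graphs in $f(\pw+\sqrt\Delta)\cdot N^{o(\pw+\sqrt\Delta)}$ time, for any computable $f$.
\end{theorem}

\begin{proof}
Subdividing $H$ takes polynomial time and yields a simple graph.
By Lemmata~\ref{lem:pwforward} and~\ref{lem:pwbackward}, it suffices to show that this graph has $\Delta=O(k^2)$ and $\pw=O(k)$.

Interior vertices of rails have degree at most seven.
A rail, together with its detours and anchors, adds at most four to the degree of a hub or terminal.
Hence $\Delta\le4\beta=8k^2$.

For a path decomposition, put $s$, $t$, and all hubs in every bag, and treat the ladders one after another.
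The $p$-th bag of a ladder also holds $r^w_{p-1}$ and $r^w_p$ for all its hubs $w$, which are at most eight further vertices.
Every edge of $H$ now has both endpoints in some bag.
For each subdivided edge, we repeat such a bag and move along the new path with at most two extra vertices at a time.
The width is at most $2k+11$.
\end{proof}

\section{W[1]-Hardness for Feedback Vertex Number}\label{sec:fvs}

Let $(G,k)$ again be an instance of \textsc{Clique}.
We encode $a\in[n]$ by $\sigma(a)=2na^2+a$.
These numbers have the Sidon property: for $a,b,a',b'\in[n]$,
\begin{equation}\label{eq:sidon}
a\ne b\ \text{ and }\ \sigma(b)-\sigma(a)=\sigma(b')-\sigma(a')\quad\Longrightarrow\quad(a,b)=(a',b').
\end{equation}
Indeed, $\sigma(b)-\sigma(a)=(b-a)(2n(a+b)+1)$.
Its residue modulo $2n$ determines $b-a$, and division by $b-a$ then determines $a+b$.

\subsection{The Reduction}

Set $K=\sigma(n)+3$, $\Lambda=(k+1)K$, $\lambda=\Lambda-1$, and $\beta=\binom k2(\Lambda-9)$.
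For $A\subseteq\{3,\dots,\Lambda\}$, an \emph{$A$-bundle} from $u$ to $v$ has one edge between $u$ and $v$ for each $\ell\in\{3,\dots,\Lambda\}$.
This edge has length $\ell$ if $\ell\in A$, and length $\ell-1$ otherwise.
The \emph{gap} of the bundle under a labeling $\varphi$ is $\varphi(v)-\varphi(u)$, and it is \emph{allowed} if it lies in $A$.

The graph $H$ has the vertices $s,x_1,\dots,x_k,t$.
For all $1\le i<j\le k$ we add three new bundles:
\begin{center}
\begin{tabular}{ll}
from $s$ to $x_i$, & with $A=\{iK+\sigma(a) : a\in[n]\}$,\\[2pt]
from $x_i$ to $x_j$, & with $A=\{(j-i)K+\sigma(b)-\sigma(a) : \{a,b\}\in E(G)\}$,\\[2pt]
from $x_j$ to $t$, & with $A=\{\Lambda-jK-\sigma(b) : b\in[n]\}$.
\end{tabular}
\end{center}
In the second set each edge is used in both orders.
By the choice of $K$, all three sets lie in $\{3,\dots,\Lambda\}$.

\subsection{Correctness}

\begin{lemma}\label{lem:fvs}
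The graph $H$ has a $\lambda$-cut of size at most $\beta$ if and only if $G$ has a clique of size $k$.
\end{lemma}

\begin{proof}
Consider a labeling and an $A$-bundle with gap $d$; note that $d\le\Lambda$.
If $d\ge3$, then the stretched edges of the bundle are those with $\ell<d$, together with the one with $\ell=d$ if $d\notin A$.
If $d<3$, then $d\notin A$ and $d-3$ is negative.
In both cases the bundle has at least $d-3$ stretched edges, with equality exactly if its gap is allowed.
The three gaps of a pair $i<j$ sum to $\Lambda$.
Hence a labeling has cost at most $\beta$ if and only if all gaps are allowed.

The gaps at $s$ and $t$ are all allowed exactly if there are $a_1,\dots,a_k\in[n]$ with $\varphi(x_i)=iK+\sigma(a_i)$ for all $i$.
Every choice of $a_1,\dots,a_k$ gives a labeling in this way.
By~\eqref{eq:sidon}, the gap from $x_i$ to $x_j$ is then allowed exactly if $\{a_i,a_j\}\in E(G)$.
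Now apply Lemma~\ref{lem:labeling}.
\end{proof}

\subsection{Feedback Vertex Number}

\begin{theorem}\label{thm:fvs}
Let $\kappa$ be the feedback vertex number or, more restrictively, the least number of vertices whose deletion leaves a disjoint union of paths.
Then \lbc{} is W[1]-hard for the parameter $\kappa$.
Under ETH, no algorithm solves it on $N$-vertex graphs in $f(\kappa)\cdot N^{o(\kappa)}$ time, for any computable $f$.
\end{theorem}

\begin{proof}
Since $\Lambda=O(kn^3)$, we can build and subdivide $H$ in polynomial time.
All lengths are at least two, so the result is a simple graph.
Deleting $s,x_1,\dots,x_k,t$ from it leaves disjoint paths, so $\kappa\le k+2$.
Lemma~\ref{lem:fvs} completes the proof.
\end{proof}

\section{Conclusion}

We derived the three theorems of Bentert, Heeger, and Knop~\cite{BHK} from the description of cuts by labelings.
On proper interval graphs, the proof reduces to the inequality $\Delta_u+\Delta_v\le0$, one degree count, and one recurrence, and the running time drops to $O(n^3)$.
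The recurrence finds a cheapest monotone labeling in any ordered graph.
The graph class is needed only to show that such a labeling is optimal, and that argument uses both conclusions of~\eqref{eq:U}.
A general interval graph can be ordered so as to guarantee only one of them.
Our proof therefore does not settle the conjecture of~\cite{BHK} that the problem is also tractable on interval graphs.

\end{document}
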